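\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\LL}{{\cal L}^2}
\newcommand{\Aa}{{\cal A}^2_{\alpha}}
\newcommand{\Sa}{{\cal S}^2_{\alpha}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{center}\LARGE
A factorization proof for the Hamiltonian hierarchies related to the Hilbert--Schmidt ideal
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

By writing one operator as a product of two skew-symmetric operators we obtain a short proof of the result of Odzijewicz and Dobrogowska on Casimirs and Hamiltonians in involution on the space of upper triangular Hilbert--Schmidt operators. One argument covers the nonsingular and the singular values of the parameters. We also integrate their example in dimensions $N=2,3,4$ by a single calculation.

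\section{Introduction}

Suppose that a Banach Lie algebra $\mathfrak g$ is the dual of a reflexive Banach space $\mathfrak b$. Then
\begin{equation}\label{LP}
\{f,h\}(b):=\langle b,[df(b),dh(b)]\rangle
\end{equation}
is a Poisson bracket on $C^\infty(\mathfrak b)$, see \cite{OR}. A function whose bracket with every other function vanishes is called a Casimir. Given a pencil of Poisson brackets, the Magri method \cite{M}, \cite{B} turns the Casimirs of its members into Hamiltonians in involution. The work therefore lies in finding the pencil and the Casimirs.

Odzijewicz and Dobrogowska \cite{OD} did this for a family of brackets $\{.,.\}_{+,\alpha}$ on the strictly upper triangular Hilbert--Schmidt operators, depending on a sequence of real parameters $a_i$. Their main result is the resulting hierarchy. It consists of the coadjoint invariance of certain traces $I^k_\alpha$ (Proposition 3 of \cite{OD}), the description of the pairs of brackets which form a pencil (Propositions 4 and 5), and the fact that the Hamiltonians $h^k_n$ of such a pencil commute with each other and with certain coordinates (Proposition 7 and the text before it). Related finite dimensional systems are studied in \cite{DO}, \cite{DR}.

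The laborious step is the invariance. In \cite{OD} it is verified by inserting the triangular components of the coadjoint action into a four-term quadratic expression and regrouping. If no $a_i$ vanishes, one can instead invert a diagonal operator and reduce to an orthogonal Lie algebra, as is also noted there. Dobrogowska and Goli\'nski \cite{DG}, who treat a larger family of brackets in finite dimension, use this inverse to compute the gradients of the traces, check that the brackets vanish, and reach the singular parameters by a limit. The finite dimensional algebras are the orthogonal Cayley--Klein algebras, whose Casimirs were given in another form in \cite{HS}.

Our observation is that the four-term expression is a product $UV$ of two operators which are linear in the point of the phase space and transform as
$$
U\mapsto gUg^\top,\qquad V\mapsto (g^\top)^{-1}Vg^{-1}.
$$
Invariance is then immediate for all parameters. We invert no diagonal operator, compute no gradient of a trace and take no limit. The description of the pencils comes down to asking when a product of affine functions is affine.

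Section 2 sets up the brackets. In Section 3 we prove all parts of the main result, as Propositions \ref{cas}, \ref{pen} and \ref{inv}. No statement of \cite{OD} is used, and the assumption $|a_i|\leq 1$ made there is dropped. As in \cite{OD}, the assertion is involutivity, and completeness of the integrals is not claimed. In Section 4 we solve the example of \cite{OD} by quadratures. The deformed Toda lattices, which \cite{OD} obtains from an earlier general scheme, are not considered.

\section{Banach Lie--Poisson structures on $\LL_+$}

Fix an orthonormal basis $\{|n\rangle\}_{n=0}^\infty$ of a real Hilbert space. We write $\LL$ for the Hilbert--Schmidt operators $x=\sum x_{ij}|i\rangle\langle j|$, and $\LL_+$ for the strictly upper triangular ones. A product of two elements of $\LL$ is of trace class, so all traces below exist.

A bounded real array $\alpha=(\alpha_{ij})_{i\leq j}$ with $\alpha_{ii}=1$ determines the closed subspaces
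\begin{align*}
\Sa&:=\{x\in\LL:\ x_{ij}=\alpha_{ij}x_{ji}\ \textrm{ for } i\leq j\},\\
\Aa&:=\{x\in\LL:\ x_{ij}=-\alpha_{ij}x_{ji}\ \textrm{ for } i\leq j\}.
\end{align*}
One has $\LL=\Sa\oplus\LL_+$, and $\pi_{+,\alpha}$ will denote the projection on the second summand. For $x\in\Aa$ and $y\in\Sa$ the diagonal of $x$ is zero and $x_{ij}y_{ji}+x_{ji}y_{ij}=0$, hence $\Tr(xy)=0$.

The trace pairing identifies $\Aa$ with the dual of $\LL_+$. Under it the differential $df(\rho)$ of $f\in C^\infty(\LL_+)$ becomes
$$
\nabla_\alpha f:=\sum_{i<j}\frac{\partial f}{\partial\rho_{ij}}\big(|j\rangle\langle i|-\alpha_{ij}|i\rangle\langle j|\big)\in\Aa .
$$
We put
\begin{equation}\label{br}
\{f,h\}_{+,\alpha}(\rho):=\Tr\big(\rho[\nabla_\alpha f,\nabla_\alpha h]\big)
=df(\rho)\big(\pi_{+,\alpha}[\nabla_\alpha h,\rho]\big).
\end{equation}
The second equality follows from cyclicity of the trace, because $\nabla_\alpha f$ annihilates $\Sa$. The terms of (\ref{br}) which are quadratic in $\alpha$ are traces of strictly upper triangular operators, so they vanish. Thus for any two arrays and $t\in\mathbb R$
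\begin{equation}\label{aff}
(1-t)\{.,.\}_{+,\alpha}+t\{.,.\}_{+,\beta}=\{.,.\}_{+,(1-t)\alpha+t\beta}.
\end{equation}

For a general array the Jacobi identity may fail. Call a real sequence $(a_m)_{m\geq0}$ \emph{admissible} if $\sum_m|1-a_m|<\infty$; zero terms are allowed. From now on $\alpha$ is the array of an admissible sequence,
$$
\alpha_{ij}:=\prod_{i\leq m<j}a_m ,
$$
where we also allow $j=\infty$. These products are bounded in absolute value by $\exp\sum_m|1-a_m|$, and $\alpha_{ij}\alpha_{jn}=\alpha_{in}$ for $i\leq j\leq n\leq\infty$. In particular the bounded operators
$$
\eta_\alpha:=\sum_i\alpha_{i\infty}|i\rangle\langle i|,\qquad
\delta_\alpha:=\sum_i\alpha_{0i}|i\rangle\langle i|
$$
have the scalar product $\eta_\alpha\delta_\alpha=\alpha_{0\infty}\cdot\mathrm{id}$.

\begin{prop}\label{alg}
\begin{enumerate}[(i)]
\item $\Aa$ is closed under commutators. Hence (\ref{br}) is a Poisson bracket of the form (\ref{LP}).
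\item The operators $x\eta_\alpha$ and $\delta_\alpha x$ are symmetric for $x\in\Sa$ and skew-symmetric for $x\in\Aa$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $x,y\in\Aa$ and $i\leq j$. Then $x_{im}y_{mj}=\alpha_{ij}y_{jm}x_{mi}$ for every $m$. Indeed, for $m<i$, for $i\leq m\leq j$ and for $m>j$ both sides are equal to
$$
-\alpha_{mj}x_{im}y_{jm},\qquad \alpha_{ij}x_{mi}y_{jm},\qquad -\alpha_{im}x_{mi}y_{mj},
$$
respectively. Summing over $m$ gives $(xy)_{ij}=\alpha_{ij}(yx)_{ji}$, so $[x,y]_{ij}=-\alpha_{ij}[x,y]_{ji}$.

(ii) If $i\leq j$ and $x_{ij}=\pm\alpha_{ij}x_{ji}$, then $x_{ij}\alpha_{j\infty}=\pm x_{ji}\alpha_{i\infty}$ and $\alpha_{0i}x_{ij}=\pm\alpha_{0j}x_{ji}$.
\end{proof}

Let $G\Aa$ be the group generated by the operators $\exp x$, $x\in\Aa$. Since $\Aa$ annihilates $\Sa$, its coadjoint action on $\LL_+$ is
$$
\mathrm{Ad}^*_{g^{-1}}\rho=\pi_{+,\alpha}(g\rho g^{-1}).
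$$

\section{Casimirs and Hamiltonians in involution on $(\LL_+,\{.,.\}_{+,\alpha})$}

We introduce two linear maps of $\LL$ into itself,
$$
U_\alpha(y):=y\eta_\alpha-(y\eta_\alpha)^\top,\qquad
V_\alpha(y):=\delta_\alpha y-(\delta_\alpha y)^\top .
$$

\begin{prop}\label{cas}
For every $k\geq1$ the continuous polynomial
\begin{equation}\label{I}
I^k_\alpha(\rho):=\Tr\big(\alpha_{0\infty}\rho^2-\rho\eta_\alpha\rho^\top\delta_\alpha
-\eta_\alpha\rho^\top\delta_\alpha\rho+\eta_\alpha(\rho^\top)^2\delta_\alpha\big)^k
\end{equation}
on $\LL_+$ is invariant under the coadjoint action of $G\Aa$ and is a Casimir of $\{.,.\}_{+,\alpha}$.
\end{prop}

\begin{proof}
We omit the index $\alpha$ of $\eta,\delta,U,V$. Multiplying out $(\rho\eta-\eta\rho^\top)(\delta\rho-\rho^\top\delta)$ shows that
\begin{equation}\label{fact}
I^k_\alpha(\rho)=\Tr\big(U(\rho)V(\rho)\big)^k .
\end{equation}
By Proposition \ref{alg}(ii), $-x\eta=\eta x^\top$ and $\delta x=-x^\top\delta$ for $x\in\Aa$. Exponentiating and taking products, we get $g^{-1}\eta=\eta g^\top$ and $\delta g=(g^\top)^{-1}\delta$ for $g\in G\Aa$. Hence
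$$
(g\rho g^{-1})\eta=g(\rho\eta)g^\top,\qquad
\delta(g\rho g^{-1})=(g^\top)^{-1}(\delta\rho)g^{-1}.
$$
Subtract from each equality its transpose. By Proposition \ref{alg}(ii), $U$ and $V$ vanish on $\Sa=\ker\pi_{+,\alpha}$, so the result is
$$
U(\mathrm{Ad}^*_{g^{-1}}\rho)=gU(\rho)g^\top,\qquad
V(\mathrm{Ad}^*_{g^{-1}}\rho)=(g^\top)^{-1}V(\rho)g^{-1}.
$$
Thus $UV$ is conjugated by $g$, and (\ref{fact}) is invariant. Taking $g=\exp(t\nabla_\alpha h(\rho))$ and differentiating at $t=0$, we obtain $\{I^k_\alpha,h\}_{+,\alpha}=0$ from (\ref{br}).
\end{proof}

The fact that $G\Aa$ preserves $\eta_\alpha$ and $\delta_\alpha$ is also the starting point in \cite{OD}. It is the factorization (\ref{fact}) which removes the calculation, since the projection $\pi_{+,\alpha}$ drops out of each factor separately.

Now take a second admissible sequence $(b_m)$, with array $\beta$. We say that $\{.,.\}_{+,\alpha}$ and $\{.,.\}_{+,\beta}$ \emph{form a pencil} if (\ref{aff}) is a Poisson bracket for every $t\in[0,1]$.

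\begin{prop}\label{pen}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item The brackets $\{.,.\}_{+,\alpha}$ and $\{.,.\}_{+,\beta}$ form a pencil.
\item $(\alpha_{ij}-\beta_{ij})(\alpha_{jn}-\beta_{jn})=0$ for all $i<j<n$.
\item $(\alpha_{ij}-\beta_{ij})(a_j-b_j)=0$ for all $i<j$.
\item Between any two indices at which the sequences differ there is an index $m$ with $a_m=b_m=0$.
\item For every $t\in\mathbb R$ the array of the admissible sequence $(1-t)a_m+tb_m$ is $(1-t)\alpha+t\beta$, including the entries with $j=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Put $\gamma=\frac12(\alpha+\beta)$. By (\ref{br}), coordinates with disjoint pairs of indices commute, and for $i<j<n$
$$
\{\rho_{ij},\rho_{jn}\}_{+,\gamma}=-\rho_{in},\qquad
\{\rho_{ij},\rho_{in}\}_{+,\gamma}=\gamma_{ij}\rho_{jn}.
$$
So the Jacobi identity for $\rho_{ij},\rho_{jn},\rho_{im}$, where $m>n$, reads
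$$
0=(\gamma_{in}-\gamma_{ij}\gamma_{jn})\rho_{nm}
=\tfrac14(\alpha_{ij}-\beta_{ij})(\alpha_{jn}-\beta_{jn})\rho_{nm}.
$$

(ii)$\Rightarrow$(iii). Take $n=j+1$.

(iii)$\Rightarrow$(iv). Let $i<j$ be two successive indices at which the sequences differ. Then (iii) says that $(a_i-b_i)a_{i+1}\cdots a_{j-1}(a_j-b_j)=0$. So one of the middle factors $a_m=b_m$ is zero.

(iv)$\Rightarrow$(v). In the product $\prod_{i\leq m<j}((1-t)a_m+tb_m)$ either at most one factor depends on $t$, or some factor is identically zero. In both cases the product is affine in $t$. Its values at $t=0$ and $t=1$ are $\alpha_{ij}$ and $\beta_{ij}$.

(v)$\Rightarrow$(i). Apply Proposition \ref{alg}(i) to the right hand side of (\ref{aff}).
\end{proof}

The two operator identities listed in Proposition 4 of \cite{OD} are (ii) and (iii) when read entry by entry. In Proposition 5 of \cite{OD} the index set is cut into closed intervals at the zeros of $a_mb_m$, and each interval may contain at most one index with $a_m\neq b_m$. This is condition (iv), because between two successive such indices every zero of $a_mb_m$ is a common zero.

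Assume that the brackets form a pencil. For $\epsilon>0$ put $\gamma=(\alpha+\epsilon\beta)/(1+\epsilon)$. By (v) and (\ref{fact}) the function $H^k_\epsilon:=(1+\epsilon)^{2k}I^k_\gamma$ is a polynomial in $\epsilon$:
\begin{equation}\label{H}
H^k_\epsilon=\Tr\big((U_\alpha+\epsilon U_\beta)(V_\alpha+\epsilon V_\beta)\big)^k
=:\sum_{n=0}^{2k}h^k_n\,\epsilon^n .
\end{equation}
Its coefficients are the Hamiltonians of \cite{OD}. By (\ref{br}) they generate the hierarchy
\begin{equation}\label{hier}
\frac{d\rho}{dt}=\pi_{+,\alpha}[\nabla_\alpha h^k_n,\rho].
\end{equation}
The first half of the next proof is the usual argument of the Magri method, see \cite{M}, \cite{B}.

\begin{prop}\label{inv}
Let $\{.,.\}_{+,\alpha}$ and $\{.,.\}_{+,\beta}$ form a pencil.
\begin{enumerate}[(i)]
\item $\{h^k_n,h^l_m\}_{+,\alpha}=\{h^k_n,h^l_m\}_{+,\beta}=0$ for all $k,l,n,m$.
\item If $i<j$ and $a_m=b_m$ for $i\leq m<j$, then $\{\rho_{ij},h\}_{+,\alpha}=\{\rho_{ij},h\}_{+,\beta}$ for every $h\in C^\infty(\LL_+)$, and both sides vanish for $h=h^k_n$. So $\rho_{ij}$ is conserved by all equations (\ref{hier}).
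\end{enumerate}
\end{prop}

\begin{proof}
Proposition \ref{cas}, applied to $\gamma$, and (\ref{aff}) give for every $f$
\begin{equation}\label{magri}
\{f,H^k_\epsilon\}_{+,\alpha}+\epsilon\{f,H^k_\epsilon\}_{+,\beta}=0 .
\end{equation}

(i) Let $A$ and $B$ be the brackets of $H^k_\epsilon$ with $H^l_\mu$ for $\alpha$ and for $\beta$. By (\ref{magri}), $A+\epsilon B=0=A+\mu B$. Hence $A=B=0$ for all positive $\epsilon\neq\mu$, and all coefficients of these polynomials in $\epsilon,\mu$ vanish.

(ii) We have $\alpha_{pq}=\beta_{pq}$ for $i\leq p<q\leq j$. Therefore $\nabla_\alpha\rho_{ij}=\nabla_\beta\rho_{ij}=:e$, and the operator $w:=\nabla_\alpha h-\nabla_\beta h\in\LL_+$ has $w_{pq}=0$ for these $p,q$. So the two brackets differ by
$$
\Tr\big(e[w,\rho]\big)=[w,\rho]_{ij}=\sum_{i<m<j}(w_{im}\rho_{mj}-\rho_{im}w_{mj})=0 .
$$
Now (\ref{magri}) with $f=\rho_{ij}$ becomes $(1+\epsilon)\{\rho_{ij},H^k_\epsilon\}_{+,\alpha}=0$ for all $\epsilon>0$.
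\end{proof}

This completes the proof of the main result.

\section{An example and its solution for $N\leq4$}

Let all $a_m$ be equal to $1$, and let $b_m\neq1$ only for $m=1$. By Proposition \ref{inv}(ii) the number $\omega:=\rho_{01}$ and the real skew-symmetric matrix $D:=(\rho_{mn}-\rho_{nm})_{m,n\geq2}$ are conserved. The remaining variables form the vector $z:=(\rho_{0n}+\ii\rho_{1n})_{n\geq2}$. The equation selected in Section 4 of \cite{OD}, and solved there for $z\in\mathbb C^N$ with $N=2,3,4$, is
\begin{equation}\label{z}
\tfrac12\dot z=(D-\ii\omega)\big((1+c)z-s\bar z\big),\qquad c:=\bar z^\top z,\quad s:=z^\top z .
\end{equation}
We shall treat it as a system of four interacting waves. The reduction of such systems to one variable by the Manley--Rowe relations is classical \cite{ABDP}; see \cite{OW} for another four-wave example.

Appending zeros to $z$ and $D$, we may assume that $N=4$. The real normal form of $D$ provides an orthonormal basis $v_j$, $j=\pm1,\pm2$, of $\mathbb C^4$ with $v_{-j}=\bar v_j$ and $Dv_j=\ii\lambda_jv_j$, where $\lambda_{-j}=-\lambda_j\in\mathbb R$. Write
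$$
z=\sum_ju_jv_j,\qquad s_j:=u_ju_{-j},\qquad \kappa_j:=\lambda_j-\omega .
$$
Then $c=\sum_j|u_j|^2$, $s=2(s_1+s_2)$, and (\ref{z}) becomes
\begin{equation}\label{u}
\dot u_j=2\ii\kappa_j\big((1+c)u_j-s\bar u_{-j}\big).
\end{equation}
Put $\sigma_{\pm1}:=1$ and $\sigma_{\pm2}:=-1$. The initial data define the following polynomials in a variable $\tau$:
\begin{align*}
n_j&:=|u_j(0)|^2+8\sigma_j\kappa_j\tau,\\
R&:=\tfrac18|s(0)|^2-\tfrac12(n_1n_{-1}+n_2n_{-2}),\\
W&:=n_1n_{-1}n_2n_{-2}-R^2 .
\end{align*}

\begin{prop}\label{sol}
Every solution of (\ref{u}) exists for all $t\in\mathbb R$, and $c$ and $|s|$ are constant along it. The function $\tau(t):=\int_0^t\mathrm{Im}(\bar s_1s_2)\,dt'$ satisfies
\begin{equation}\label{tau}
\dot\tau^2=W(\tau),\qquad \ddot\tau=\tfrac12W'(\tau).
\end{equation}
Moreover $|u_j|^2=n_j(\tau)$, and wherever $u_j\neq0$
\begin{equation}\label{log}
\frac{\dot u_j}{u_j}=2\ii\kappa_j\left(1+c-2n_{-j}(\tau)-2\,\frac{R(\tau)+\ii\sigma_j\dot\tau}{n_j(\tau)}\right).
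\end{equation}
\end{prop}

\begin{proof}
From (\ref{u}) and $\kappa_j+\kappa_{-j}=-2\omega$ we get
\begin{align*}
\frac{d}{dt}|u_j|^2&=4\kappa_j\,\mathrm{Im}(s\bar s_j)=8\sigma_j\kappa_j\dot\tau,\\
\dot s&=2\sum_ju_{-j}\dot u_j=-4\ii\Big(\omega(1+c)+\sum_j\kappa_j|u_{-j}|^2\Big)s .
\end{align*}
Thus $|u_j|^2=n_j(\tau)$ and $|s|$ is constant. Since $\sum_j\sigma_j\kappa_j=0$, also $c$ is constant, and so the solution is global.

Expanding $|s|^2=4|s_1+s_2|^2$ gives $\mathrm{Re}(\bar s_1s_2)=R(\tau)$, that is
$$
\bar s_1s_2=R(\tau)+\ii\dot\tau .
$$
The squared modulus of this equality is the first equation in (\ref{tau}). Its derivative is $\dot\tau(2\ddot\tau-W'(\tau))=0$. As solutions are real analytic in $t$, the second equation follows if $\dot\tau(0)\neq0$. Such initial data are dense, so it holds in general by continuity. Finally, (\ref{log}) is (\ref{u}) divided by $u_j$, because $\bar u_{-j}/u_j=\bar s_j/n_j$ and $s\bar s_j=2n_jn_{-j}+2(R+\ii\sigma_j\dot\tau)$.
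\end{proof}

Since $\deg W\leq4$, equations (\ref{tau}) and the initial data determine $\tau$ as an elliptic function or a degeneration of one. Each $u_j$ is then found from (\ref{log}) by one integration.

Zeros of $u_j$ cause no ambiguity. At a simple zero $t_0$ the integration constant is fixed by $\dot u_j(t_0)$. If $u_j(t_0)=\dot u_j(t_0)=0$, then $\kappa_js\equiv0$ or $u_{-j}(t_0)=0$. In either case $u_j\equiv0$, by uniqueness for (\ref{u}) regarded as a linear system with $s(t)$ given.

Hence (\ref{z}) is solved by quadratures for $N\leq4$, for all $\omega$, $D$ and initial data. For $N=2$ we may take $u_{\pm2}=0$. Then $\tau\equiv0$, and the solution is
$$
u_{\pm1}(t)=u_{\pm1}(0)\exp\Big(2\ii\kappa_{\pm1}\big(1+|u_{\pm1}(0)|^2-|u_{\mp1}(0)|^2\big)t\Big).
$$

\end{document}
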